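\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\E}{\mathbb E}
\newcommand{\hp}{\widehat p}
\newcommand{\bp}{\mathbf p}
\newcommand{\hbp}{\widehat{\mathbf p}}

\begin{document}

\title{Near-Optimal Consistency--Robustness Tradeoffs for\\ General Strategyproof Scheduling Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider deterministic strategyproof makespan minimization on \(n\) unrelated machines when a prediction of the processing times is available. Chan, Lin, and Wang showed that the best robustness of a \(C\)-consistent job-wise weighted mechanism is \(\max\{n,(n-1)C/(C-1)\}\). For unrestricted mechanisms their lower bound is \(\max\{n,C/(C-1)\}\), which can be smaller by a factor of \(n-1\).

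We prove that every deterministic strategyproof \(C\)-consistent mechanism has robustness at least \(\max\{n,1+(n-1)/(C-1)\}\). This determines the unrestricted tradeoff within a factor of \(2\) for all \(n\) and \(C\), and within a factor tending to \(1\) as \(C\to1\). For threshold mechanisms and for non-bossy mechanisms we determine the tradeoff exactly. We also improve the polynomial-time guarantee from \((4,2n-2)\) to \((3,2n-2)\), and we give a polynomial-time mechanism that is \(2\)-consistent and \(6n\)-robust. The latter matches the classical approximation factor for non-strategic machines while keeping linear robustness.
\end{abstract}

\section{Introduction}

In unrelated-machine scheduling, job \(j\) takes time \(p_{ij}\) on machine \(i\), and the aim is to assign \(m\) jobs to \(n\) machines so that the largest load is small. With public data, Lenstra, Shmoys, and Tardos~\cite{LST} achieve a factor of \(2\) in polynomial time. When each machine knows its own times privately and must be paid to reveal them, the best deterministic factor is exactly \(n\). The upper bound is due to Nisan and Ronen~\cite{NR}, and the lower bound to Christodoulou, Koutsoupias, and Kov\'acs~\cite{CKK}.

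\paragraph{Strategyproof Scheduling with a Prediction.}
Suppose that the mechanism also sees a public estimate \(\hbp\) of the matrix \(\bp\). Its ratio when the estimate is exact is its \emph{consistency} \(C\), and its ratio in the worst case is its \emph{robustness} \(R\). Balkanski, Gkatzelis, and Tan~\cite{BGT} obtained \((C,R)=(6,2n)\) in polynomial time. Cole, Gupta, and Jangir~\cite{CGJ} obtained \(R=n(2+1/(C-2))\) for \(C>2\) from a much shorter prediction.

The strongest earlier results that we know of are those of Chan, Lin, and Wang~\cite{CLW}. Given an optimal schedule for \(\hbp\), their mechanism \textsc{EdgeSkip} is \(C\)-consistent with robustness
\[
 U_n(C)=\max\Bigl\{n,\frac{(n-1)C}{C-1}\Bigr\}\qquad(C>1).
\]
They prove that no job-wise weighted mechanism does better. They leave two questions open.

The first is whether more general mechanisms can beat \(U_n(C)\). Their general lower bound, \(\max\{n,C/(C-1)\}\), is compatible with consistency \(1+1/n\) and robustness \(n+1\), whereas \(U_n(1+1/n)=n^2-1\). The second is what can be done in polynomial time. There \textsc{EdgeSkip} achieves \((4,2n-2)\), and its robustness bound diverges as \(C\) decreases to \(2\).

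\subsection{Our Contributions}

We answer both questions up to small constant factors. The general lower bound is our main result.

\begin{itemize}
\item \textbf{Polynomial-time upper bounds (Section~\ref{sec:upper}).}
For every \(C>2\), the mechanism \textsc{DualRound} is \(C\)-consistent and \(U_n(C-1)\)-robust. Thus efficiency costs at most one unit of consistency relative to the weighted frontier, and we obtain the point \((3,2n-2)\).

A second mechanism, \textsc{SlackMarket}, is \(2\)-consistent and \(6n\)-robust. Any constant consistency below \(2\) in polynomial time would improve on~\cite{LST}. Both mechanisms have error-tolerant variants.

\item \textbf{Lower bounds (Section~\ref{sec:lower}).}
Every deterministic strategyproof \(C\)-consistent mechanism satisfies
\[
 R\ge\max\Bigl\{n,\;1+\frac{n-1}{C-1}\Bigr\}.
\]
Hence \textsc{EdgeSkip} is optimal among all deterministic mechanisms up to a factor of \(\min\{C,C/(C-1)\}\le2\), and also up to an additive \(n-2\).

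We further prove the exact bound \(R\ge U_n(C)\) for all threshold mechanisms and all non-bossy mechanisms. In both classes, the allocation of one job may depend on the reports for other jobs.
\end{itemize}

We do not prove \(R\ge U_n(C)\) for unrestricted mechanisms with \(n\ge3\). Section~\ref{sec:conclusion} describes what is missing.

\subsection{Additional Related Work}

Scheduling mechanisms with predictions were also studied by Xu and Lu~\cite{XL}. Christodoulou, Sgouritsa, and Vlachos~\cite{CSV} treat advice that consists only of a schedule, with a lower bound for weighted VCG mechanisms. Without predictions, a lower bound of \((n+1)/2\) for truthful-in-expectation mechanisms was recently proved in~\cite{ACKKS,Li,WXZ}.

Several of our ingredients come from earlier work. The prediction in our general lower bound modifies the star with an anchor job used in~\cite{CLW}. The new ingredients are a different job size for each leaf and a minimal-counterexample argument. Section~\ref{sec:classes} adapts the argument of Nisan and Ronen~\cite{NR} for mechanisms with additive payments.

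The idea of deriving machine weights from dual variables is from~\cite{CGJ}. Our rounding is that of Shmoys and Tardos~\cite{ST}, and the bound on the range of each load under this rounding is also used by Li~\cite{Li}.

\section{Preliminaries}

Let \(N\) be the set of \(n\ge2\) machines and \(M\) the set of \(m\) jobs. All times \(p_{ij}\) are positive and finite. A schedule is written either as a map \(M\to N\) or as an indicator matrix \((x_{ij})\). The minimum makespan is \(\OPT(\bp)\).

A deterministic mechanism maps the prediction \(\hbp\) and the reports \(\bp\) to a schedule and payments. It is \emph{strategyproof} if, for each fixed prediction, truthful reporting always maximizes a machine's payment minus its processing time. Strategyproofness implies \emph{weak monotonicity}: if only machine \(i\) changes its report, from \(\bp_i\) to \(\bp_i'\), and the schedule changes from \(\mathbf x\) to \(\mathbf x'\), then
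\begin{equation}\label{eq:wmon}
 \sum_{j\in M}(p_{ij}-p'_{ij})(x_{ij}-x'_{ij})\le0.
\end{equation}
The following consequence is standard and goes back to~\cite{NR}.

\begin{lemma}[Locking]\label{lem:lock}
Suppose that machine \(i\) lowers its report only on jobs that it receives and raises its report only on jobs that it does not receive. Then \(x_{ij}\) stays the same for every job \(j\) whose entry was changed.
\end{lemma}

\begin{proof}
Every term of~\eqref{eq:wmon} is nonnegative, so every term is zero.
\end{proof}

\paragraph{Consistency and robustness.}
A mechanism is \(C\)-\emph{consistent} if its makespan is at most \(C\cdot\OPT(\bp)\) whenever \(\bp=\hbp\). It is \(R\)-\emph{robust} if its makespan is at most \(R\cdot\OPT(\bp)\) for all \(\bp\) and \(\hbp\). As in~\cite{CLW}, the guarantees must hold for every number of jobs. By~\cite{CKK}, no deterministic strategyproof mechanism has ratio below \(n\). Fixing one prediction for each \(m\) therefore gives \(R\ge n\).

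The prediction error is \(\eta=\max_{i,j}\max\{p_{ij}/\hp_{ij},\hp_{ij}/p_{ij}\}\). Running times refer to rational inputs and parameters, with \(n\) part of the input.

\paragraph{Classes of mechanisms.}
A \emph{job-wise weighted} mechanism computes weights \(r_{ij}>0\) from the prediction. It gives job \(j\) to a machine minimizing \(r_{ij}p_{ij}\), with ties broken by an order fixed before the reports. Paying each winner its critical value for each job makes it strategyproof.

In a \emph{threshold mechanism}, machine \(i\) receives \(j\) if \(p_{ij}<\theta_{ij}\) and does not receive it if \(p_{ij}>\theta_{ij}\). Here \(\theta_{ij}\) is an arbitrary function of the prediction and of the entire reports of the other machines.

A mechanism is \emph{non-bossy} if a change in one machine's report that preserves that machine's set of jobs preserves the whole schedule. Job-wise weighted mechanisms belong to both of these classes.

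\paragraph{Slot rounding.}
A \emph{fractional schedule} of a set of jobs is a matrix \(z\ge0\) with \(\sum_i z_{ij}=1\) for each of these jobs. Its predicted loads are \(L_i(z)=\sum_j\hp_{ij}z_{ij}\).

\begin{lemma}[Shmoys and Tardos~\cite{ST}]\label{lem:slots}
Let \(z\) be a fractional schedule, and let \(d_i\ge0\) satisfy \(\hp_{ij}\le d_i\) whenever \(z_{ij}>0\). In polynomial time one can list a distribution over schedules \(\sigma\) with \(\Pr[\sigma(j)=i]=z_{ij}\), such that each load \(L_i(\sigma)\) always lies in a fixed interval \([\alpha_i,\alpha_i+d_i]\). In particular, \(L_i(\sigma)\le L_i(z)+d_i\) for every listed \(\sigma\).
\end{lemma}

\begin{proof}
On machine \(i\), place intervals of lengths \(z_{ij}>0\) side by side in nonincreasing order of \(\hp_{ij}\). Cut the line into unit slots \(1,\dots,k\), of which only the last may be incomplete. The overlaps form a fractional matching of jobs to slots that covers every job and every complete slot. Decompose it into polynomially many integral matchings. Each of them also covers every job and every complete slot.

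Let \(e_t\) be the largest time occurring in slot \(t\), and put \(e_{k+1}=0\). Slot \(t\) contributes between \(e_{t+1}\) and \(e_t\) to the load. So we may take \(\alpha_i=\sum_{t\ge2}e_t\), because \(e_1\le d_i\). Finally, \(\alpha_i\le\E[L_i(\sigma)]=L_i(z)\).
\end{proof}

\section{Polynomial-Time Upper Bounds}\label{sec:upper}

We first define the two mechanisms and state their guarantees. We then analyze them through a common lemma, and finally treat inexact predictions.

\subsection{The DualRound and SlackMarket Mechanisms}

Let \(T\) be the least number for which some fractional schedule has all predicted loads at most \(T\) and uses only pairs with \(\hp_{ij}\le T\). Then \(T\le\OPT(\hbp)\). One can compute \(T\) by solving one linear program for each possible value of the largest permitted entry. \emph{Throughout this section we scale the prediction so that \(T=1\).}

For \(t\ge1\), let \(P(t)\) be the polytope of fractional schedules that use only pairs with \(\hp_{ij}\le1\) and have all loads at most \(t\). It is nonempty.

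Each mechanism computes a target schedule \(y\) from the prediction. It then runs the job-wise weighted mechanism \(\mathcal W(y)\) with weights
\[
 r_{ij}=\max\{1,\ \hp_{y(j),j}/\hp_{ij}\},
\]
in which \(y(j)\) comes first in the tie-breaking order for job \(j\). This last step is the one used in~\cite{BGT,CLW}. Only the choice of \(y\) differs.

\begin{algorithm}[H]
\caption{\textsc{DualRound}, with parameter \(C>2\)}
Find \(z\in P(C-1)\) minimizing \(\sum_iL_i(z)\)\;
Apply Lemma~\ref{lem:slots} to \(z\), and let \(y\) be any listed schedule\;
Run \(\mathcal W(y)\) on the reports\;
\end{algorithm}

To reach \(C=2\), we round first and then use the room that is left on each machine. This room is allocated by a market. Fix budgets \(\beta_j>0\) for the jobs. For supplies \(s\in(0,1]^N\), an \emph{equilibrium of the market \(\mathcal M(s)\)} consists of prices \(\mu_i>0\) and spendings \(b_{ij}\ge0\) such that
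\begin{equation}\label{eq:market}
 \sum_i b_{ij}=\beta_j,\qquad
 1+\sum_j b_{ij}=\mu_is_i,\qquad
 b_{ij}>0\ \Longrightarrow\ \mu_i\hp_{ij}=\min_k\mu_k\hp_{kj}.
\end{equation}
These are the equilibrium conditions of a linear Fisher market. Good \(i\) has supply \(s_i\), job \(j\) has utility \(1/\hp_{ij}\) per unit of good \(i\), and each good has one extra buyer with budget \(1\) who wants only that good. Linear Fisher markets in which every buyer wants some good and every good is wanted have equilibria with positive prices, and an equilibrium can be computed exactly in polynomial time~\cite{DPSV}.

\begin{algorithm}[H]
\caption{\textsc{SlackMarket}}
Find a vertex \(z\) of \(P(1)\), and set \(\beta_j\leftarrow\max\{\hp_{ij}:z_{ij}>0\}\)\;
Compute equilibrium prices \(\mu\) of \(\mathcal M(\mathbf 1)\)\;
Apply Lemma~\ref{lem:slots} to \(z\), and set \(s_i(\sigma)\leftarrow\min\{1,2-L_i(\sigma)\}\) for each listed \(\sigma\)\;
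Choose a listed \(\sigma\) minimizing \(\sum_i\mu_i/s_i(\sigma)\)\;
Compute an equilibrium \((\mu',b')\) of \(\mathcal M(s(\sigma))\)\;
Set \(F\leftarrow\{j:\min_i\mu'_i\hp_{ij}\le\beta_j\}\), and \(z'_{ij}\leftarrow b'_{ij}/\beta_j\) for \(j\in F\)\;
Define \(y\) on \(F\) as any schedule listed by Lemma~\ref{lem:slots} for \(z'\), and set \(y=\sigma\) outside \(F\)\;
Run \(\mathcal W(y)\) on the reports\;
\end{algorithm}

\begin{theorem}\label{thm:upper}
Both mechanisms are deterministic and strategyproof, and both run in polynomial time.
\begin{enumerate}
\item[(a)] For every \(C>2\), \textnormal{\textsc{DualRound}} is \(C\)-consistent with robustness
\[
 U_n(C-1)=\max\Bigl\{n,\;n-1+\frac{n-1}{C-2}\Bigr\}.
\]
\item[(b)] \textnormal{\textsc{SlackMarket}} is \(2\)-consistent and \(6n\)-robust.
\end{enumerate}
\end{theorem}

For comparison, the polynomial-time robustness in~\cite[Theorem~1]{CLW} is the maximum of \(n\) and
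\[
 n-1+\frac{2n-1}{C-2}\ \ (2<C\le3),\qquad
 n-2+\frac{2n}{C-2}\ \ (3<C\le4),\qquad
 n-1+\frac{2n-2}{C-2}\ \ (C>4).
\]
Part~(a) is strictly better for all \(2<C<2n\), and for \(C\ge2n\) both bounds equal the optimum \(n\). Since \(R\ge n\) always holds, part~(b) is within a factor of \(6\) of the best possible robustness for every \(C\ge2\).

\subsection{Analysis of the Two Mechanisms}

Call \(\lambda\in[1,\infty)^N\) a \emph{multiplier vector} for a schedule \(y\) if
\begin{equation}\label{eq:mult}
 \hp_{y(j),j}\le\lambda_i\hp_{ij}\qquad\text{for all }i\in N,\ j\in M.
\end{equation}

\begin{lemma}\label{lem:mult}
If \(y\) has predicted makespan at most \(C\) and has a multiplier vector \(\lambda\), then \(\mathcal W(y)\) has ratio at most \(C\) when \(\bp=\hbp\), and ratio at most \(\sum_i\lambda_i\) for every \(\bp\).
\end{lemma}

\begin{proof}
We have \(r_{ij}\hp_{ij}\ge\hp_{y(j),j}\), with equality for \(i=y(j)\). So the output on \(\bp=\hbp\) is \(y\), and \(\OPT(\hbp)\ge1\) gives the first claim.

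By~\eqref{eq:mult}, \(1\le r_{ij}\le\lambda_i\). Suppose that the mechanism gives \(j\) to \(h\), while a fixed optimal schedule gives it to \(i\). Then
\[
 p_{hj}\le r_{hj}p_{hj}\le r_{ij}p_{ij}\le\lambda_ip_{ij}.
\]
Group the jobs of \(h\) by their optimal machine \(i\). Each group contributes at most \(\lambda_i\OPT(\bp)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
By Lemma~\ref{lem:slots} with \(d_i=1\), the loads of \(y\) are at most \(C\).

Take an optimal dual solution of the linear program. Let \(\lambda_i-1\ge0\) be the dual variable of the load constraint of machine \(i\), and put \(\pi_j=\min\{\lambda_i\hp_{ij}:\hp_{ij}\le1\}\). Complementary slackness gives
\[
 z_{ij}>0\ \Longrightarrow\ \lambda_i\hp_{ij}=\pi_j,
 \qquad\qquad
 \lambda_i>1\ \Longrightarrow\ L_i(z)=C-1.
\]
If \(\hp_{ij}\le1\), then \(\hp_{y(j),j}\le\pi_j\le\lambda_i\hp_{ij}\). Otherwise \(\hp_{y(j),j}\le1<\hp_{ij}\). So \(\lambda\) is a multiplier vector for \(y\).

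Let \(B=\{i:\lambda_i>1\}\), and take any \(z^0\in P(1)\). Then
\[
 (C-1)\sum_{i\in B}\lambda_i
 \le\sum_i\lambda_iL_i(z)
 =\sum_j\pi_j
 \le\sum_i\lambda_iL_i(z^0)
 \le\sum_{i\in B}\lambda_i+n-|B|.
\]
Hence \(\sum_{i\in B}\lambda_i\le(n-|B|)/(C-2)\). If \(B\) is empty, then \(\sum_i\lambda_i=n\). Otherwise \(\sum_i\lambda_i\le(n-1)\bigl(1+\frac1{C-2}\bigr)\). Lemma~\ref{lem:mult} completes the proof.
\end{proof}

Part~(b) needs two further facts. The first says that rounding rarely leaves a machine with very little room.

\begin{lemma}\label{lem:slack}
For \(z\in P(1)\), the distribution of Lemma~\ref{lem:slots} satisfies \(s_i(\sigma)>0\) on its support and \(\E[1/s_i(\sigma)]\le2\), for every machine \(i\).
\end{lemma}

\begin{proof}
Write \(L_i(\sigma)=\alpha_i+t\) with \(t\in[0,1]\), and let \(q=\E[t]\). Then \(\alpha_i+q=L_i(z)\le1\). If \(q=0\), then \(s_i(\sigma)=1\) always.

Otherwise \(2-L_i(\sigma)\ge1+q-t\ge q>0\), and so
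\[
 \frac1{s_i(\sigma)}\le\varphi(t):=\max\Bigl\{1,\frac1{1+q-t}\Bigr\}.
\]
The function \(\varphi\) is convex on \([0,1]\), with \(\varphi(0)=1\) and \(\varphi(1)=1/q\). Therefore \(\E[\varphi(t)]\le(1-q)+q\cdot(1/q)\le2\).
\end{proof}

The second fact bounds the final prices using weights that are known before the rounding is chosen.

\begin{lemma}[Price comparison]\label{lem:price}
Let \((\mu,b)\) and \((\mu',b')\) be equilibria of \(\mathcal M(\mathbf 1)\) and \(\mathcal M(s)\), with the same budgets. Then
\[
 \sum_i\mu'_i\le\sum_i\frac{\mu_i}{s_i}.
\]
\end{lemma}

\begin{proof}
Put \(g_i=\mu'_i/\mu_i\). If \(b_{ij}>0\) and \(b'_{kj}>0\), then
\[
 \mu_i\hp_{ij}\le\mu_k\hp_{kj}
 \qquad\text{and}\qquad
 \mu'_k\hp_{kj}\le\mu'_i\hp_{ij}.
\]
Multiplying these inequalities gives \(g_k\le g_i\). Job \(j\) spends the same total in both markets, so \(\sum_ig_ib'_{ij}\le\sum_ig_ib_{ij}\). Sum this over \(j\) and add \(\sum_ig_i\) to both sides. By~\eqref{eq:market},
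\[
 \sum_ig_i\mu'_is_i\le\sum_ig_i\mu_i=\sum_i\mu'_i.
\]
The Cauchy--Schwarz inequality now yields
\[
 \Bigl(\sum_i\mu'_i\Bigr)^2
 \le\Bigl(\sum_ig_i\mu'_is_i\Bigr)\Bigl(\sum_i\frac{\mu_i}{s_i}\Bigr)
 \le\Bigl(\sum_i\mu'_i\Bigr)\Bigl(\sum_i\frac{\mu_i}{s_i}\Bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(b)]
Write \(s_i=s_i(\sigma)\) for the chosen schedule, and let \(\pi_j=\min_i\mu'_i\hp_{ij}\). Note that \(\beta_j\le1\) and \(\mu'_i\ge1/s_i\ge1\).

\emph{Sum of the prices.}
A vertex of \(P(1)\) has at most \(m+n\) positive coordinates, so at most \(n\) jobs are split by \(z\). The split jobs have total budget at most \(n\). The other jobs have total budget at most \(\sum_iL_i(z)\le n\). Hence \(\sum_i\mu_i=n+\sum_j\beta_j\le3n\). Lemmas~\ref{lem:slack} and~\ref{lem:price}, together with the choice of \(\sigma\), give
\[
 \sum_i\mu'_i\le\sum_i\frac{\mu_i}{s_i}\le2\sum_i\mu_i\le6n.
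\]

\emph{Predicted loads.}
If \(j\in F\) and \(z'_{ij}>0\), then \(\hp_{ij}=\pi_j/\mu'_i\le\beta_j/\mu'_i\le1/\mu'_i\). It follows that
\[
 L_i(z')\le\sum_{j\in F}\frac{b'_{ij}}{\beta_j}\cdot\frac{\beta_j}{\mu'_i}
 \le s_i-\frac1{\mu'_i}.
\]
By Lemma~\ref{lem:slots} with \(d_i=1/\mu'_i\), the jobs of \(F\) place load at most \(s_i\) on machine \(i\). The remaining jobs place load at most \(L_i(\sigma)\le2-s_i\). So \(y\) has predicted makespan at most \(2\).

\emph{Multipliers.}
For \(j\in F\), we have \(\hp_{y(j),j}=\pi_j/\mu'_{y(j)}\le\pi_j\). For \(j\notin F\), we have \(\hp_{y(j),j}\le\beta_j<\pi_j\). Since \(\pi_j\le\mu'_i\hp_{ij}\) for every \(i\), the prices \(\mu'\) form a multiplier vector for \(y\). Lemma~\ref{lem:mult} completes the proof.
\end{proof}

\subsection{Error-Dependent Guarantees}

The modification used in~\cite{BGT,CLW} applies to our target schedules. Fix a tolerance \(\bar\eta\ge1\), and replace the weight \(r_{y(j),j}=1\) by \(\bar\eta^{-2}\) for every job.

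\begin{corollary}
Let \((C,R)\) be a guarantee from Theorem~\ref{thm:upper}. The modified mechanism is strategyproof. Its ratio is at most \(C\eta^2\) if \(\eta\le\bar\eta\), and at most \(1+\bar\eta^2(R-1)\) in all cases.
\end{corollary}

\begin{proof}
The mechanism is still job-wise weighted. If \(\eta\le\bar\eta\), the weighted report of \(y(j)\) is at most \(\hp_{y(j),j}/\bar\eta\), and that of every other machine is at least this value. So the output is \(y\), whose makespan is at most \(\eta C\OPT(\hbp)\le\eta^2C\OPT(\bp)\).

In general, a job given to \(h\) satisfies \(p_{hj}\le\bar\eta^2\lambda_ip_{ij}\) for every \(i\ne h\). Grouping as in Lemma~\ref{lem:mult} bounds the ratio by \(1+\bar\eta^2\sum_{i\ne h}\lambda_i\le1+\bar\eta^2(R-1)\).
\end{proof}

\section{Lower Bounds without Computational Assumptions}\label{sec:lower}

We first treat arbitrary deterministic mechanisms, and then obtain the exact bound for two classes. In both proofs the machines are called \(0,1,\dots,n-1\). Machine \(0\) is the \emph{root} and the others are \emph{leaves}.

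\subsection{A Lower Bound for All Deterministic Mechanisms}

\begin{theorem}\label{thm:general}
Let \(n\ge2\) and \(C>1\). If a deterministic strategyproof mechanism on \(n\) machines is \(C\)-consistent and \(R\)-robust, then
\[
 R\ge\max\Bigl\{n,\;1+\frac{n-1}{C-1}\Bigr\}.
\]
\end{theorem}

The idea is as follows. Suppose that the root is about \((n-1)/(C-1)\) times faster than each leaf on that leaf's jobs. Consistency still forces some leaf to take a job. We would like to make all other jobs negligible, but a general mechanism may react by moving this job to the root. The Hybrid mechanism for stars~\cite{CKKgraphs} exhibits such dependence between the jobs of different leaves.

We therefore do not try to isolate a particular job. We show that we can reduce to at most one significant job per leaf. We also give the leaves very different job sizes, so that the largest surviving job dominates all the others together.

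\begin{proof}
We already know that \(R\ge n\), and we may assume that \(R\) is finite. Fix \(c>(C-1)/(n-1)\). It suffices to prove \(R\ge1+1/c\).

\emph{The prediction.}
Let \(k\ge2\) be an integer and \(\varepsilon=1/k\). Each leaf \(i\) has a set \(J_i\) of \(k^i\) regular jobs, and \(J=\bigcup_iJ_i\). Each machine \(i\), including the root, has an anchor job \(a_i\). With \(m=|J|+n\), put
\[
 \delta=\frac{c\,\varepsilon^n}{m},\qquad H=R(2cn+1)+1.
\]
Take \(k\) large enough that \(\delta<1\) and \(1+c(n-1)>C(1+\delta)\). Define
\[
 \hp_{ij}=\varepsilon^i\ \text{ and }\ \hp_{0j}=c\varepsilon^i\quad(j\in J_i),
 \qquad \hp_{0a_0}=1,
 \qquad \hp_{ia_i}=\delta\quad(i\ge1).
\]
All remaining entries are called \emph{forbidden} and equal \(H\). This prediction stays fixed for the rest of the proof.

\emph{Configurations.}
A \emph{configuration} is a pair \((\bp,A)\), with \(A\subseteq J\), that satisfies the following conditions.
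\begin{enumerate}
\item[(i)] All forbidden entries equal \(H\), and \(p_{ia_i}=\delta\) for every machine \(i\).
\item[(ii)] If \(j\in A\cap J_i\), then \(p_{0j}<(1+\varepsilon)c\varepsilon^i\) and \(p_{ij}>(1-\varepsilon)\varepsilon^i\).
\item[(iii)] If \(j\in J_i\setminus A\), then \(\min\{p_{0j},p_{ij}\}\le\delta\).
\end{enumerate}
Its \emph{comparison schedule} gives \(A\) to the root, gives every other regular job to a machine on which it takes time at most \(\delta\), and gives each anchor to its own machine. This schedule has makespan at most \(2c(n-1)+m\delta\le2cn-c\).

Every instance used below, including \(\hbp\), comes from a configuration by changing at most one entry \(p_{ia_i}\) to a value at most \(\max\{1,c\}\). Its optimum is therefore at most \(2cn+1\). By robustness and the choice of \(H\), the mechanism uses no forbidden entry on any of these instances. Thus \(a_i\) always goes to machine \(i\), and a job of \(J_i\) always goes to the root or to leaf \(i\).

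Call a configuration \((\bp,A)\) a \emph{witness} if the mechanism gives at least one job of \(A\) to a leaf. The inequalities in~(ii) are strict. Below, changing an entry \emph{slightly} means changing it by a positive amount small enough to preserve them.

\emph{Step 1: a witness exists.}
Giving \(J_i\) to leaf \(i\) and each anchor to its own machine shows that \(\OPT(\hbp)\le1+\delta\). If the root received all of \(J\) on input \(\hbp\), its load would be \(1+c(n-1)>C(1+\delta)\). By consistency, some \(j\in J\) goes to a leaf.

Let the root lower its time for \(a_0\) to \(\delta\) and slightly raise its time for \(j\). By Lemma~\ref{lem:lock}, it still does not receive \(j\). The new instance is a witness with \(A=J\).

From now on, let \((\bp,A)\) be a witness with \(|A|\) as small as possible.

\emph{Step 2: the root receives no job of \(A\).}
Let \(j\in A\) be a job given to a leaf, and suppose that the root receives some \(j'\in A\). Let the root replace \(p_{0j'}\) by \(\min\{p_{0j'},\delta\}\) and slightly raise \(p_{0j}\). By Lemma~\ref{lem:lock}, the root still does not receive \(j\). The new instance is a witness with the set \(A\setminus\{j'\}\), contrary to minimality.

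\emph{Step 3: \(|A\cap J_i|\le1\) for every leaf \(i\).}
Suppose that \(j\) and \(j'\) are distinct jobs of \(A\cap J_i\). By Step~2, leaf \(i\) receives both. Let it replace \(p_{ij'}\) by \(\min\{p_{ij'},\delta\}\) and slightly lower \(p_{ij}\). By Lemma~\ref{lem:lock}, it keeps \(j\). The allocation of the other jobs may change, but this does not matter: the new instance is a witness with the set \(A\setminus\{j'\}\). This again contradicts minimality.

\emph{Step 4: the largest surviving job dominates.}
Let \(h\) be the smallest index with \(A\cap J_h\ne\varnothing\), and let \(j\) be the job in this set. By Step~2, leaf \(h\) receives \(j\).

Let leaf \(h\) slightly lower \(p_{hj}\) and change its time for \(a_h\) to \(c\varepsilon^h\). Call the resulting instance \(\bp'\). The anchor \(a_h\) goes to \(h\) in both instances, so its term in~\eqref{eq:wmon} vanishes. The only other possibly nonzero term is that of \(j\), which forces \(h\) to keep \(j\). The load of \(h\) on \(\bp'\) is therefore at least \((1-\varepsilon+c)\varepsilon^h\).

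Now evaluate the comparison schedule on \(\bp'\). Each leaf has load at most \(c\varepsilon^h+m\delta\). By Step~3, the root has load at most \(\sum_{i\ge h}(1+\varepsilon)c\varepsilon^i+m\delta\). Since \(m\delta=c\varepsilon^n\le c\varepsilon^{h+1}\), we get
\[
 \OPT(\bp')\le c\varepsilon^h\Bigl(\frac{1+\varepsilon}{1-\varepsilon}+\varepsilon\Bigr).
\]
Consequently,
\[
 R\ge\frac{1-\varepsilon+c}{c\bigl(\frac{1+\varepsilon}{1-\varepsilon}+\varepsilon\bigr)}.
\]
Letting \(k\to\infty\) gives \(R\ge1+1/c\).
\end{proof}

Let \(R_n^*(C)\) be the infimum of the robustness over all \(C\)-consistent deterministic strategyproof mechanisms on \(n\) machines.

\begin{corollary}\label{cor:frontier}
For all \(n\ge2\) and \(C>1\),
\[
 \frac{U_n(C)}{\min\{C,\,C/(C-1)\}}\le R_n^*(C)\le U_n(C)
 \qquad\text{and}\qquad
 U_n(C)-R_n^*(C)\le n-2.
\]
In particular, \(\lim_{C\downarrow1}(C-1)R_n^*(C)=n-1\).
\end{corollary}

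\begin{proof}
The upper bound is the guarantee of \textsc{EdgeSkip} with an optimal reference schedule~\cite[Corollary~1]{CLW}. For \(C\ge n\), both \(U_n(C)\) and \(R_n^*(C)\) equal \(n\).

For \(C<n\), we have \(U_n(C)=(n-1)C/(C-1)\). This is at most \(nC/(C-1)\), and it is at most \(C\bigl(1+\frac{n-1}{C-1}\bigr)\). It also equals \(\bigl(1+\frac{n-1}{C-1}\bigr)+n-2\). Now apply Theorem~\ref{thm:general}.
\end{proof}

For example, consistency \(1+1/n\) requires robustness at least \(n^2-n+1\), and the optimal robustness \(n\) requires consistency at least \(2\).

\subsection{The Exact Bound for Threshold and Non-Bossy Mechanisms}\label{sec:classes}

In these two classes, a machine can keep a large set of jobs while all other jobs become negligible. This lets us use a prediction in which every machine competes for every job.

\begin{theorem}\label{thm:classes}
Let \(n\ge2\) and \(C>1\). Consider a deterministic strategyproof mechanism that is a threshold mechanism or is non-bossy. If it is \(C\)-consistent and \(R\)-robust, then \(R\ge U_n(C)\).
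\end{theorem}

\begin{proof}
Since \(R\ge n\), we may assume that \(C<n\). Fix \(c\in\bigl(\frac{C-1}{n-1},1\bigr)\), and put \(W=n-1+1/c\).

Predict \(m\) identical jobs, each taking time \(c\) on the root and time \(1\) on every leaf. Any \(q\) of these jobs can be scheduled with makespan at most \(q/W+1\): give at most \(\lceil q/W\rceil\) of them to each leaf and at most \(\lceil q/(cW)\rceil\) to the root. By consistency, on input \(\hbp\) the root receives at most
\[
 \frac Cc\Bigl(\frac mW+1\Bigr)=\frac{C}{1+c(n-1)}\,m+\frac Cc
\]
jobs. The coefficient of \(m\) is less than \(1\). So for any given integer \(u\ge1\), we can choose \(m>1/c\) so large that some leaf \(h\) receives at least \(u\) jobs. Let \(S\) consist of \(u\) of them, and fix \(\varepsilon\in(0,1)\).

We construct an instance \(\bp\) with three properties:
\begin{enumerate}
\item[(i)] leaf \(h\) receives every \(j\in S\), and \(p_{hj}=1-\varepsilon\) for these jobs;
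\item[(ii)] \(p_{ij}\le(1+\varepsilon)\hp_{ij}\) for all machines \(i\) and all \(j\in S\);
\item[(iii)] each job outside \(S\) takes time \(1/m\) on some machine.
\end{enumerate}

For a threshold mechanism, change only the report of \(h\), to \(1-\varepsilon\) on \(S\) and \(1/m\) elsewhere. Its thresholds do not change, and they are at least \(1\) on \(S\). So \(h\) still receives \(S\).

For a non-bossy mechanism, change the reports one machine at a time. Machine \(i\) reports \(1-\varepsilon\) for the jobs of \(S\) that it receives, \(1/m\) for the other jobs that it receives, and \((1+\varepsilon)\hp_{ij}\) for every job \(j\) that it does not receive. By Lemma~\ref{lem:lock}, its set of jobs stays the same. By non-bossiness, so does the whole schedule.

In either case, the makespan on \(\bp\) is at least \((1-\varepsilon)u\), while \(\OPT(\bp)\le(1+\varepsilon)(u/W+1)+1\). Letting \(u\to\infty\) and then \(\varepsilon\to0\) gives \(R\ge W\). As \(c\) decreases to \((C-1)/(n-1)\), the value \(W\) tends to \((n-1)C/(C-1)\).
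\end{proof}

With ties broken by a fixed order, \textsc{EdgeSkip} belongs to both classes. Hence \(U_n(C)\) is the exact frontier of each class.

\section{Conclusion}\label{sec:conclusion}

Allowing arbitrary deterministic mechanisms improves the robustness of \textsc{EdgeSkip} by at most a factor of \(2\), and by a vanishing fraction as \(C\to1\). In polynomial time, consistency \(2\) is compatible with linear robustness, and every point \((C,U_n(C))\) can be reached after adding \(1\) to the consistency.

The natural remaining statement is that \(R_n^*(C)=U_n(C)\) for all \(n\) and \(C\). For \(n\ge3\) and \(1<C<n\), we have neither proved nor refuted it. In particular, for \(C\ge2\), Theorem~\ref{thm:general} gives only the known bound \(R\ge n\).

The obstacle can be seen by comparing the two lower-bound proofs. The additional \(n-2\) in Theorem~\ref{thm:classes} comes from jobs for which all leaves compete, whereas Theorem~\ref{thm:general} ties each job size to a single leaf. By Theorem~\ref{thm:classes}, a mechanism that beats \(U_n(C)\) must be bossy and cannot be a threshold mechanism. The best polynomial-time robustness at \(C=2\) is also open.

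\end{document}
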